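# Mesoscopic Systems With Fixed Number of Electrons at Arbitrary Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate disorder averages for noninteracting electrons in the canonical ensemble at an arbitrary ratio of temperature to level spacing. At zero temperature, pinning of the Fermi level reduces such averages to two- and three-level correlation functions. We show that at finite temperature the thermal free energy, the specific heat, the spin susceptibility, their sample to sample moments, and the photoabsorption are given exactly by series in the $n$-level correlation functions, with kernels obtained from systems of $n$ levels. We prove that these series converge absolutely at every temperature, for Poisson as well as for Wigner-Dyson statistics. For Poisson levels, Kubo's linear specific heat is the first term of an entire function. For the photoabsorption, we also derive a closed three-level formula with an error bound valid at all temperatures and frequencies.

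## I. INTRODUCTION

An isolated grain exchanges heat with its surroundings, but no electrons. If the temperature $T$ is comparable with the level spacing $\Delta$, the populations are not Fermi functions. The disorder average must then be taken of a logarithm or a ratio of partition functions, which depend on many levels at once.

Lehle and Schmid [1], building on an argument of Shklovskii [2], treated the fixed particle number by pinning the Fermi energy to a single particle level. As they point out, their procedure is justified only at $T=0$. Here we remove this restriction. We consider (A) thermodynamics, (B) photoabsorption, and (C) stochastic fluctuations.

Each orbital level $\epsilon_\lambda$ has spin degeneracy $s$. We put $\hbar=k_B=1$ and take the mean distance of orbital levels as the unit of energy, so that $\Delta=1/s$.

(A) Thermodynamics follows from the canonical partition function

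$$Z_N=[z^N]\prod_\lambda\left(1+z\,e^{-\epsilon_\lambda/T}\right)^s, \tag{1}$$

where $[z^N]$ denotes the coefficient of $z^N$. The problem of averaging $\ln Z_N$ over level statistics goes back to Kubo [3]. Denton, Mühlschlegel and Scalapino [4] treated low temperatures with a few levels and high temperatures with equidistant levels, and interpolated between the two. The ground state has been treated nonperturbatively by Altland et al. [5]. Kamenev and Gefen [6] developed an expansion in $\Delta/T$, and intermediate temperatures have been studied by numerical sampling of spectra [7]. We know of no exact expression for $T\sim\Delta$.

(B) As in Ref. [1], we replace the squared dipole matrix elements by a constant. The average cross section, divided by its value without correlations, is then

$$\hat\sigma(\omega)=\frac1\omega\Big\langle\sum_{\lambda\ne\lambda'}(n_\lambda-n_{\lambda'})\,\delta(\omega-\epsilon_{\lambda'}+\epsilon_\lambda)\Big\rangle,\qquad\omega>0, \tag{2}$$

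where $n_\lambda$ is the canonical population of one spin state. This quantity is known for $T=0$ [1,8], for $\omega,T\ll\Delta$ [2,9], and in the limit $T\gg\Delta$, where the result of Gor'kov and Eliashberg [10] applies. See also Ref. [11] for rings.

(C) At low temperatures, the thermal quantities vary strongly from sample to sample. Therefore, we also ask for their higher moments.

We assume that the levels form a random sequence without coincidences, whose statistics is invariant under translations. Its correlation functions, without autocorrelations, are

$$R_n(E_1,\dots,E_n)=\Big\langle\sum_{\lambda_1,\dots,\lambda_n\ {\rm distinct}}\ \prod_{i=1}^n\delta(E_i-\epsilon_{\lambda_i})\Big\rangle . \tag{3}$$

Thus $R_1=1$, and we write $R_2(\epsilon)=R_2(0,\epsilon)$. The only further assumption is

$$R_n\le B^n\,(n!)^\gamma\qquad\text{for some }B\text{ and some }\gamma<1 . \tag{4}$$

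It holds for Poisson levels and for the Gaussian orthogonal, unitary and symplectic ensembles (GOE, GUE, GSE, with Dyson index $\beta=1,2,4$).

Our main results are the series (10) and (22), together with the bound (11), which shows that they converge at every temperature.

Section II defines the average at finite temperature, and Section III contains the proof of convergence. Thermodynamics is treated in Section IV and photoabsorption in Sections V and VI. Section VII deals with stochastic fluctuations, and Section VIII with the limits of the theory. Appendix A evaluates a coefficient for Poisson levels. Appendix B supplies the estimates needed from random matrix theory.

## II. PINNING OF THE FERMI LEVEL AT FINITE TEMPERATURE

In the ground state, let the highest occupied level $\epsilon_{\bar\lambda}$ hold $r$ electrons, $1\le r\le s$. For $s=2$, this distinguishes odd from even samples. We measure energies from this pinning level. Let $X$ be the set of the remaining levels $\epsilon_j$, finite for the moment, and put $w_j=e^{-|\epsilon_j|/T}$.

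Extracting the ground state energy $E_N^0$ from Eq. (1), we have $Z_N=e^{-E_N^0/T}\,W(X)$, where

$$W(X)=[z^r]\,(1+z)^s\prod_{\epsilon_j>0}(1+w_jz)^s\prod_{\epsilon_j<0}(1+w_j/z)^s . \tag{5}$$

This is the sum over all $N$-electron configurations with weights $\prod_jw_j^{m_j}$. Here, $m_j$ is the number of particles ($\epsilon_j>0$) or holes ($\epsilon_j<0$) in level $j$. If the system has $M$ one-particle states, then $1\le W\le2^M$. Note that putting $w_j=0$ is the same as deleting level $j$.

We denote the canonical thermal average of an observable $A$ by $\overline A$. We call $A$ regular if two conditions hold. Firstly, its value in a configuration does not change when a level with $m_j=0$ is deleted. Secondly, for some constant $a$ and some integer $p\ge0$,

$$|A|\le a\Big(1+\sum_jm_j+{\cal E}/T\Big)^p, \tag{6}$$

where ${\cal E}=\sum_jm_j|\epsilon_j|$ is the excitation energy. Powers of ${\cal E}/T$ and of the total spin $S_z$ are regular.

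The quantities to be averaged are

$$Q=\ln W\qquad\text{or}\qquad Q=W^q\;\overline{A_1}\cdots\overline{A_m}, \tag{7}$$

with regular $A_i$ and complex $q$, and their linear combinations. For an infinite spectrum, $Q(X)$ means the limit of $Q(X\cap[-\Lambda,\Lambda])$ as $\Lambda\to\infty$. Its existence will be proved below.

As in Eq. (41) of Ref. [1], we sample the pinning level with an integrable weight $P\ge0$:

$$\langle Q\rangle=\Big\langle\sum_{\bar\lambda}P(\epsilon_{\bar\lambda})\,Q\Big\rangle\Big/\Big\langle\sum_{\bar\lambda}P(\epsilon_{\bar\lambda})\Big\rangle . \tag{8}$$

This is an average over disorder and over the particle numbers $N\equiv r\pmod s$ in a window. In contrast to Ref. [1], the pinning level does not serve as a chemical potential. It only labels $N$, and $Q$ is the exact canonical quantity.

## III. EXPANSION IN LEVEL CORRELATION FUNCTIONS

For a finite set $S$ of levels, we define the kernel $U(S)$ by inclusion and exclusion:

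$$U(S)=\sum_{S'\subset S}(-1)^{|S|-|S'|}\,Q(S'),\qquad Q(X)=\sum_{S\subset X}U(S). \tag{9}$$

Thus $U(\epsilon_1,\dots,\epsilon_k)$ is an elementary function which involves systems of at most $k+1$ levels. Averaging term by term, we obtain

$$\langle Q\rangle=\sum_{k=0}^\infty Q_k,\qquad Q_k=\frac1{k!}\int d^k\epsilon\;U(\epsilon_1,\dots,\epsilon_k)\,R_{k+1}(0,\epsilon_1,\dots,\epsilon_k). \tag{10}$$

Series of this form are known as factorial moment expansions [12]. The difficulty is their convergence. If one uses only that $U$ decays exponentially with the most distant level, one finds terms of order $({\rm const}\cdot T)^k$, which suffices only at low temperatures.

We will prove that, *for every $T>0$, Eq. (10) is exact and converges absolutely, with*

$$|Q_k|\le\frac{[\,C\,T\ln(k+1)\,]^k}{(k!)^{1-\gamma}},\qquad k\ge1, \tag{11}$$

*where $C$ depends neither on $T$ nor on $k$.*

In the spirit of Yang and Lee [13], the proof uses a complex domain in which $W$ has no zeros. Let $S$ consist of $k\ge1$ levels. For use in Section V, we allow the system to contain some further levels which are never deleted. Let $M$ be the total number of one-particle states. Without such further levels, $M=s(k+1)$.

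*(i) Change of the particle number.* Let $W^{(n)}$ be the coefficient of $z^{r+n}$ in the product (5). For any weights $0\le w_j\le1$,

$$W^{(n)}\le M^{|n|}\,W . \tag{12}$$

To see this, fix one ground state configuration. A configuration with $n>0$ additional electrons occupies at least one state which is empty in this ground state. Remove the electron from the first such state. The weight does not decrease, and each resulting configuration arises in at most $M$ ways. Hence $W^{(n)}\le MW^{(n-1)}$. For $n<0$, fill a hole instead.

*(ii) Complex weights.* Put $\rho=1/(3M^2)$, and call a level of $S$ remote if $w_j\le\rho/2$. Keep a subset $Y$ of the levels of $S$ which are not remote, and delete the rest of them. Replace the weights of the remote levels by complex numbers $\zeta_j$ with $|\zeta_j|\le\rho$. The values of the observables are held fixed in this replacement.

The result $W(Y;\zeta)$ is a polynomial in $\zeta$ with nonnegative coefficients, and $W(Y;0)=W(Y)$. Expand the remote factors in Eq. (5). A monomial of degree $d$ in $\zeta$ carries a power $z^n$ with $|n|\le d$. It is therefore multiplied by $W^{(-n)}(Y)\le M^dW(Y)$. Since $sk\le M$, it follows that

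$$\left|\frac{W(Y;\zeta)}{W(Y)}-1\right|\le(1+M\rho)^{sk}-1\le e^{1/3}-1<\frac25 . \tag{13}$$

Consequently, $Q(Y;\zeta)$ is analytic in the whole polydisc. Let $\|Q\|$ be the maximum of $|Q(Y;\zeta)|$ over $Y$ and $\zeta$. The numerator of $\overline A$ is bounded by $\max|A|\cdot W(Y;|\zeta|)$, where the maximum runs over all configurations. Using Eq. (13) and $M\ge2$, we find

$$\|\ln W\|\le M\ln2+\ln\tfrac53\le M,\qquad\|W^q\|\le e^{|q|M},\qquad\|\overline A\|\le\tfrac73\max|A| . \tag{14}$$

*(iii) Decay of the kernel.* According to Eq. (9), $U(S)$ is obtained from $Q$ by taking, for each $j$, the difference of the values at $w_j$ and at $0$. For a remote level, Cauchy's formula gives

$$g(w_j)-g(0)=\oint_{|\zeta|=\rho}\frac{d\zeta}{2\pi i}\;\frac{w_j\,g(\zeta)}{\zeta(\zeta-w_j)} .$$

The modulus of this difference is at most $(2w_j/\rho)\max|g|$. We apply this to all remote levels. Each of the other levels contributes a factor 2 through the sum over $Y$. Hence

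$$|U(S)|\le\|Q\|\prod_{j=1}^k\varphi(\epsilon_j),\qquad\varphi(\epsilon)=2\min\left\{1,\;6M^2e^{-|\epsilon|/T}\right\}. \tag{15}$$

The kernel thus decays in every variable separately. Its range grows only logarithmically with $k$:

$$\int d\epsilon\;\varphi(\epsilon)=TL,\qquad L=4\,(1+\ln6M^2). \tag{16}$$

*(iv) Integration.* For $Q=\ln W$, Eqs. (4) and (14)–(16) yield

$$|Q_k|\le M\,(TL)^k\,B^{k+1}\,\frac{[(k+1)!]^\gamma}{k!},\qquad M=s(k+1), \tag{17}$$

which is of the form (11).

For the second type of quantity in Eq. (7), the bracket in Eq. (6) is at most $y=1+M+s\sum_j|\epsilon_j|/T$. Let $p$ now be the sum of the exponents of the $A_i$. We use

$$y^p\le p!\,(2M)^p\,e^{y/2M}\le e\,p!\,(2M)^p\prod_je^{\eta|\epsilon_j|/T},\qquad\eta=\frac1{2k+2}\le\frac14 .$$

In place of Eq. (16), we then need

$$\int d\epsilon\;\varphi(\epsilon)\,e^{\eta|\epsilon|/T}\le4T\,(6M^2)^\eta\left(\tfrac43+\ln6M^2\right).$$

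Since $\eta k<1/2$, all additional factors grow at most exponentially in $k$. This proves Eq. (11), uniformly for bounded $q$.

These estimates hold with $|U|$ in place of $U$. Therefore $\sum_{S\subset X}|U(S)|$, summed over all finite subsets of the infinite spectrum, has a finite average, and is finite with probability one. By Eq. (9), the limit $\Lambda\to\infty$ then exists and equals $\sum_SU(S)$. Dominated convergence justifies the termwise average (10).

Level repulsion improves the estimate. In Appendix B, we show for the three Gaussian ensembles that

$$Q_k=O\!\left(T^{\,k+\beta k(k+1)/2}\right),\qquad T\to0, \tag{18}$$

and that the same order applies to the whole remainder from the $k$th term on. We also show that, for the GUE, the terms fall off at least like a Gaussian in $k$ at every temperature.

## IV. THERMODYNAMICS

The free energy is $F=E_N^0-T\ln W$. Its first term is independent of temperature and is the subject of Refs. [1,5]. The second term is given by Eq. (10). The same holds for the entropy $\ln W+\overline{\cal E}/T$, the specific heat $C_V=(\overline{{\cal E}^2}-\overline{\cal E}^{\,2})/T^2$, and the spin susceptibility, which is proportional to $\overline{S_z^2}/T$.

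With $w=e^{-\epsilon/T}$, the terms $k\le1$ are

$$\langle\ln W\rangle=\begin{cases}\int_0^\infty d\epsilon\,R_2(\epsilon)\ln(1+w)+\dots & s=1,\\[3pt] \int_0^\infty d\epsilon\,R_2(\epsilon)\ln(1+4w+w^2)+\dots & s=2,\ N\text{ even},\\[3pt] \ln2+2\int_0^\infty d\epsilon\,R_2(\epsilon)\ln(1+w)+\dots & s=2,\ N\text{ odd}.\end{cases} \tag{19}$$

They contain the low temperature laws of Refs. [3,4]. According to Eq. (18), the omitted terms are only of order $T^5$, $T^8$ and $T^{14}$ for the GOE, GUE and GSE, respectively, provided the full function $R_2$ is used.

For $s=1$, the next term is found by adding the three possible positions of the pinning level within a triple. With $x=e^{-a/T}$ and $y=e^{-b/T}$, it is

$$Q_2=\int_0^\infty\!\!\int_0^\infty da\,db\;R_3(0,a,a+b)\,\ln\frac{(1+x+xy)(1+y+xy)}{(1+x)(1+y)(1+xy)} . \tag{20}$$

For Poisson levels, $R_n=1$. Since the kernels depend on $\epsilon_j/T$ only, $Q_k=c_kT^k$, and Eq. (11) gives $|c_k|\le[C\ln(k+1)]^k/k!$. Thus *the low temperature expansions*

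$$\langle\ln W\rangle=\sum_{k\ge0}c_kT^k,\qquad\langle C_V\rangle=\sum_{k\ge1}k(k+1)\,c_kT^k$$

*have an infinite radius of convergence and are exact at all temperatures.* The differentiation under the integrals is permitted, since the temperature derivatives of $\ln W$ are again of the type (7).

For $s=2$, Eq. (19) gives $2c_1=\pi^2/3+\ln^2(2+\sqrt3)\approx5.02$ for even $N$ and $2c_1=\pi^2/3$ for odd $N$. These are the known linear coefficients [3,4]. For $s=1$, we obtain (see Appendix A)

$$\langle C_V\rangle=\frac{\pi^2}6\,T+2\zeta(3)\,T^2+\dots$$

## V. PHOTOABSORPTION

Consider two levels at energies $0$ and $\omega$, together with a finite set $X$ of further levels. Let $D_N=n_0-n_\omega$ be the difference of the canonical populations of two states of equal spin in these levels.

Measuring energies from $\omega/2$, we write the product in Eq. (1) as $(1+2cz+z^2)\,a(z)$. Here $c=\cosh(\omega/2T)$, and $a(z)=\sum_na_nz^n$ collects all other one-particle states. Then

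$$D_N=\frac{2\sinh(\omega/2T)\;a_{N-1}}{a_N+2c\,a_{N-1}+a_{N-2}},\qquad v(X)=\sum_{N\equiv r\ ({\rm mod}\ s)}D_N, \tag{21}$$

where the second equation defines $v$. Let $V(S)$ be the kernel obtained from $v$ according to Eq. (9). We will show that, *for all $T$ and $\omega$,*

$$\omega\,\hat\sigma=\sum_{k=0}^\infty\frac1{k!}\int d^k\epsilon\;V(\epsilon_1,\dots,\epsilon_k)\,R_{k+2}(0,\omega,\epsilon_1,\dots,\epsilon_k), \tag{22}$$

*and that the terms with $k\ge2$ obey Eq. (11) with a constant independent of $\omega$.*

Insert the average (8) in Eq. (2). For each choice of the pair $\lambda,\lambda'$ and of the pinning level, expand $n_\lambda-n_{\lambda'}$ in the remaining levels according to Eq. (9). Apart from $P$, each integrand is invariant under a common shift of all energies. Integration over this shift removes $P$, and we may place $\epsilon_\lambda$ at the origin.

Next, collect the terms which involve the same $k+2$ levels. Any one of these may be the pinning level. If $U_u$ denotes the kernel of $n_0-n_\omega$ for pinning at $u$, we obtain

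$$V(S)=U_0(S)+U_\omega(S)+\sum_{u\in S}U_u(S\setminus u). \tag{23}$$

This is indeed the kernel of $v$, because the sum over $N$ in Eq. (21) is the sum over pinning levels.

It remains to prove absolute convergence, which justifies these steps. Write $n=n^0+\delta n$, where $n^0$ is the ground state population. It equals $1$ below, $r/s$ at, and $0$ above the pinning level. Its contribution to $v$ is one plus the number of levels between $0$ and $\omega$. The corresponding kernel $V^0$ is therefore $1$ for $k=0$, the characteristic function of $(0,\omega)$ for $k=1$, and zero for $k\ge2$.

Now let $E$ be $0$ or $\omega$. If $E>u$, then $\delta n_E$ is the probability that a given state at $E$ is occupied. The weight of such configurations is at most $e^{-(E-u)/T}W^{(-1)}$. Applying Eq. (12) with the weights $|\zeta_j|$, and then Eq. (13), we find

$$\|\delta n_E\|\le\tfrac73\,M\,e^{-|E-u|/T},\qquad M=s(k+2). \tag{24}$$

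For $E<u$, the same argument applies to holes. For $E=u$, the bound follows from Eq. (14).

Inserting Eqs. (15) and (24) in Eq. (23), we obtain for $k\ge1$

$$\int d^k\epsilon\;|V-V^0|\le\tfrac73M\left[4(TL)^k+4kT(TL)^{k-1}\right]\le10\,M\,(k+1)\,(TL)^k . \tag{25}$$

Together with Eq. (4), this proves the assertion.

For $T\to0$, only $V^0$ survives, and

$$\omega\,\hat\sigma=R_2(\omega)+\int_0^\omega d\epsilon\;R_3(0,\omega,\epsilon). \tag{26}$$

This is the combination which appears in Eq. (4) of Blanter and Mirlin [8]. Equation (72a) of Ref. [1] contains the first term twice: the $\delta$-functions at both ends of the interval are counted there, although a filled pinning level cannot be a final state. The correct low frequency limits are $\hat\sigma\simeq\pi^2\omega/3$ (GUE) and $\hat\sigma\simeq\pi^2/6$ (GOE), one half of the values in Eqs. (73) and (74) of Ref. [1].

At finite temperature, the first kernels are simple. For $s=1$ and $t=e^{-(\epsilon-\omega/2)/T}$, Eq. (21) gives

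$$v(\emptyset)=\tanh\frac\omega{2T},\qquad v(\epsilon)=2\sinh\frac\omega{2T}\left[\frac1{2c+t}+\frac t{2ct+1}\right].$$

The difference of these expressions can be written in terms of the Fermi function $f(\epsilon)=1/(e^{\epsilon/T}+1)$. With $b=T\ln(2c)$, we arrive at

$$\omega\,\hat\sigma=\tanh\frac\omega{2T}\left\{R_2(\omega)+\int d\epsilon\;R_3(0,\omega,\epsilon)\left[f\!\left(\epsilon-\tfrac\omega2-b\right)-f\!\left(\epsilon-\tfrac\omega2+b\right)\right]\right\}+\dots \tag{27}$$

The first term is the two-level result of Refs. [2,9]. For the Gaussian ensembles and bounded $\omega$, the remainder is $O(T^{2+3\beta})$; see Appendix B.

For $s=2$, the leading kernel depends on the parity. It is $\tanh(\omega/2T)$ for odd $N$ and $\sinh(\omega/T)/[2+\cosh(\omega/T)]$ for even $N$.

## VI. PHOTOABSORPTION BY THERMAL PINNING

At high temperatures, many terms of Eq. (22) contribute. We now derive a closed formula for the cross section averaged over $r=1,\dots,s$. It is obtained by sampling the chemical potential with the weight $d\bar N/d\mu$ of the individual sample, where $\bar N(\mu)$ is the mean grand canonical particle number. At $T=0$, this weight reduces to pinning at the levels.

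Consider a finite system with one-particle states $j=1,\dots,M$. Let $p_N(\mu)$ be the grand canonical probability of finding $N$ electrons. The sampling assigns to $N$ the total weight $g_N=\int p_N(\mu)\,d\bar N(\mu)$. We claim that

$$n-1\le\sum_{N<n}g_N\le n,\qquad0\le n\le M+1 . \tag{28}$$

The cases $n=0$ and $n=M+1$ are immediate. For the others, introduce independent random energies $y_j$ with ${\rm Prob}(y_j<\mu)=f(\epsilon_j-\mu)$. The number of $y_j$ below $\mu$ has the distribution $p_N(\mu)$. Let $\pi_n^j(\mu)$ be the probability that fewer than $n$ of the $y_i$ with $i\ne j$ lie below $\mu$. Then

$$\pi_{n-1}^j(\mu)\le\sum_{N<n}p_N(\mu)\le\pi_n^j(\mu).$$

Integrate these inequalities with respect to $d_\mu f(\epsilon_j-\mu)$ and sum over $j$. The integral of $\pi_n^j$ is the probability that $y_j$ is among the $n$ smallest energies, and these probabilities add up to $n$. This proves Eq. (28). It follows that $\left|\sum_N(1-g_N)\right|\le1$ whenever the sum runs over consecutive values of $N$.

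Next, Eq. (21) shows that $0\le D_N\le\tanh(\omega/2T)$. For $\tau>0$, the sign of $D_N-\tau$ is that of the coefficient of $z^N$ in

$$a(z)\left[2z\sinh(\omega/2T)-\tau\,(1+2cz+z^2)\right].$$

The coefficients of the bracket change sign at most twice. The polynomial $a(z)$ is a product of factors $1+xz$ with $x>0$, and multiplication by such a factor cannot increase the number of sign changes [14]. The first and last coefficients of the product are negative. Hence, except for finitely many $\tau$, the values of $N$ with $D_N>\tau$ are consecutive.

We now write $D_N=\int_0^\infty d\tau\,\theta(D_N-\tau)$ and use $\sum_Np_ND_N=f(-\mu)-f(\omega-\mu)$. This gives, for every individual sample,

$$\left|\,\sum_ND_N-\int d\bar N(\mu)\,\big[f(-\mu)-f(\omega-\mu)\big]\right|\le\tanh\frac\omega{2T}. \tag{29}$$

The integral is elementary. A state of energy $\epsilon$ contributes

$$\Phi(\epsilon)=G\!\left(\frac\epsilon T\right)-G\!\left(\frac{\epsilon-\omega}T\right),\qquad G(t)=\frac d{dt}\,\frac t{1-e^{-t}} . \tag{30}$$

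We apply Eq. (29) to each pair of levels at distance $\omega$, together with the levels in $[-\Lambda,\Lambda]$. We then divide by $s$, average, and let $\Lambda\to\infty$, which is permitted by Eq. (25). Since $\Phi(0)=\Phi(\omega)=G(\omega/T)-\frac12$, the result is the three-level formula

$$\omega\,\hat\sigma_{\rm th}=\big[2G(\omega/T)-1\big]R_2(\omega)+\int d\epsilon\;\Phi(\epsilon)\,R_3(0,\omega,\epsilon), \tag{31}$$

with an error bound *valid at all temperatures and frequencies:*

$$|\hat\sigma-\hat\sigma_{\rm th}|\le\frac\Delta\omega\,\tanh\frac\omega{2T}\;R_2(\omega)\le\frac{\Delta\,R_2(\omega)}{\max(\omega,2T)} . \tag{32}$$

At $T=0$, Eq. (31) coincides with the exact result (26). In the opposite limit, we use $0\le\Phi\le\omega/6T$ and $\int d\epsilon\,\Phi=\omega$ to obtain

$$|\hat\sigma-R_2(\omega)|\le\frac1T\left[\Big(\frac13+\frac\Delta2\Big)R_2(\omega)+\frac16\int d\epsilon\;\big|R_3(0,\omega,\epsilon)-R_2(\omega)\big|\right]. \tag{33}$$

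The integral is finite for Poisson levels, the GOE and the GUE. Thus the law $\hat\sigma=R_2(\omega)$ of Gor'kov and Eliashberg follows from the canonical ensemble, with an explicit error of order $\Delta/T$.

Equation (31) is controlled whenever $\omega\gg\Delta$ or $T\gg\Delta$. In the remaining region, one should use the series (22).

## VII. STOCHASTIC FLUCTUATIONS

The class (7) contains products of thermal averages. Since Eq. (11) is uniform for bounded $q$, we may also differentiate with respect to $q$. Therefore, Eq. (10) gives all joint moments of the thermal free energy, the entropy, the specific heat and the susceptibility at every temperature.

Moreover, $\langle W^q\rangle$ is an entire function of $q$. For imaginary $q$, it is the characteristic function of $\ln W=(E_N^0-F)/T$. The series thus determines the full sample to sample distribution of the thermal free energy. For $s=1$ and the Gaussian ensembles, it begins with

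$$\langle W^q\rangle=1+\int_0^\infty d\epsilon\;R_2(\epsilon)\left[(1+e^{-\epsilon/T})^q-1\right]+O(T^{2+3\beta}). \tag{34}$$

All moments of $\ln W$ are of the same order $T^{1+\beta}$ as $T\to0$. The ratio of the root mean square to the mean therefore grows like $T^{-(1+\beta)/2}$.

## VIII. DISCUSSION

Concerning (A) and (C), the thermal part of the canonical average is an absolutely convergent linear functional of the level correlation functions, at every temperature. The kernels do not depend on the level statistics, which enters the proof only through Eq. (4). In particular, the result holds throughout the GOE-GUE crossover. It then gives the thermal part of the flux dependent free energy in the random matrix regime.

Concerning (B), the two- and three-level terms of the pinning ensemble are what remains of Eq. (22) at $T=0$. Lehle and Schmid anticipated that a treatment of photoabsorption by Coulomb blockade would involve correlation functions of arbitrarily high order. For strictly fixed particle number, Eq. (22) contains all these functions, and Eq. (25) shows that their contributions are summable.

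Several limitations should be kept in mind. The particle number is fixed in each sample, but it is averaged over a window across the ensemble. Fluctuations of the dipole matrix elements are neglected. Our constants are far from optimal, and the series is not an efficient numerical method for $T\gg\Delta$, where Eq. (31) and the expansion of Ref. [6] are preferable. Finally, the fluctuations of persistent currents considered in Ref. [1] involve the ground state energy at two different fluxes, and are not covered by Section VII.

## APPENDIX A

We calculate $c_2$ for Poisson levels and $s=1$, putting $T=1$. For a finite set of levels, let $h$ be the sum of $\ln W$ over all particle numbers. For a pair at distance $d$, it equals $\ell(d)=\ln(1+e^{-d})$. The logarithm in Eq. (20) is $h$ of the triple minus $h$ of its three pairs.

Fix a pair $(E_1,E_2)=(0,d)$ and let the third level $\epsilon$ run over the whole axis. After integration over $d>0$, each triple has been counted three times.

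Adding the third level multiplies $Z_N$ by $1+e^{\mu_N-\epsilon}$ for $N=1,2$, where $\mu_1=-\ell(d)$ and $\mu_2=d+\ell(d)$. It lowers the ground state energy by $(E_N-\epsilon)_+$, where $x_+=\max(x,0)$. Hence

$$h(0,d,\epsilon)-\ell(d)=\sum_{N=1,2}\Big[\ell(|\epsilon-\mu_N|)+(\mu_N-\epsilon)_+-(E_N-\epsilon)_+\Big]. \tag{A1}$$

Upon integration over $\epsilon$, the terms $\ell(|\epsilon-\mu_N|)$ cancel against the two remaining pairs. Since $\mu_1+\mu_2=d$, the rest gives $\frac12(\mu_1^2+\mu_2^2-d^2)=d\,\ell(d)+\ell(d)^2$. Therefore

$$3c_2=\int_0^\infty dx\,\big[x\,\ell(x)+\ell(x)^2\big]=\tfrac34\zeta(3)+\tfrac14\zeta(3)=\zeta(3). \tag{A2}$$

## APPENDIX B

We first verify Eq. (4). For the GUE, $R_n=\det[K(E_i-E_j)]$ with $K(x)=\sin\pi x/\pi x$. The matrix is positive semidefinite with unit diagonal, so that $R_n\le1$ and $R_{n+1}(0,\epsilon_1,\dots,\epsilon_n)\le R_n(\epsilon_1,\dots,\epsilon_n)$.

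For the GOE and GSE [15], and at any fixed point of the GOE-GUE crossover [16], $R_n$ is the Pfaffian of a $2n\times2n$ matrix. Its entries are bounded by a constant $b$ independent of $n$ and of the energies. Hadamard's inequality gives $R_n\le(2n)^{n/2}b^n\le(2eb^2)^{n/2}(n!)^{1/2}$, which is Eq. (4) with $\gamma=1/2$.

Next, we need the bound

$$R_n(E_1,\dots,E_n)\le\kappa_n\prod_{i<j}|E_i-E_j|^\beta \tag{B1}$$

with constants $\kappa_n$. The bulk correlation functions are the limits of those of the circular ensembles with ${\cal N}$ levels [15]. There,

$$R_n={\rm const}\cdot\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta\;\Big\langle\prod_j|\Xi(\theta_j)|^\beta\Big\rangle ,$$

where $\Xi$ is the characteristic polynomial of the ensemble with ${\cal N}-n$ levels, and the constant is $O({\cal N}^{\,n-\beta n/2})$. By Hölder's inequality and rotation invariance, the average is at most $\langle|\Xi(0)|^{n\beta}\rangle$, which is $O({\cal N}^{\,\beta n^2/2})$ [17]. Rescaling to unit density divides by ${\cal N}^{\,n+\beta n(n-1)/2}$. The powers of ${\cal N}$ cancel, and Eq. (B1) follows.

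Inserting Eqs. (15) and (B1) in Eq. (10) and rescaling $\epsilon_j$ by $T$, we obtain Eq. (18). To bound a remainder, use Eq. (18) for sufficiently many terms and Eq. (11) for all others.

The same argument applies to $V-V^0$ in Eq. (22). By Eqs. (15) and (24), each contribution confines all $k$ variables exponentially, on the scale $T$, to the neighborhood of one of the energies $0$ and $\omega$. Thus $k+1$ levels supply the power of $T$ in Eq. (18). For bounded $\omega$, the remaining factors of Eq. (B1) are bounded by a polynomial in the rescaled variables.

Finally, consider the GUE at arbitrary $T$. We use $\varphi(\epsilon)e^{\eta|\epsilon|/T}\le12M^2\,{\rm sech}(\epsilon/2T)$ and $K(\epsilon)=\int_{-\pi}^\pi e^{ip\epsilon}\,dp/2\pi$. Applying Andréief's identity twice gives

$$\int d^k\epsilon\;R_k\prod_j{\rm sech}\frac{\epsilon_j}{2T}=\int_{[-\pi,\pi]^k}d^kp\;\det\big[T\,{\rm sech}\,\pi T(p_i-p_j)\big]. \tag{B2}$$

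By Cauchy's determinant formula, the last integrand equals $T^k\prod_{i<j}\tanh^2\pi T(p_i-p_j)$. Consequently, with a constant $C'$ independent of $k$ and $T$,

$$|Q_k|\le(C'kT)^k\,\big[\tanh2\pi^2T\big]^{k(k-1)} . \tag{B3}$$
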